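# Large $N$ Boson-Fermion Mixtures: the $N^{5/2}$ Stability Limit and Pairing beyond the Dilute Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study Maeda's large $N$ model of bosons and two-component fermions, in which a contact attraction binds them into composite fermions. For $M$ particles of each kind and any mass ratio, we prove that the ground-state energy per pair tends to the dimer energy as $N\to\infty$ with $M/N^{5/2}\to0$. We also prove that the energy is unbounded below once $M$ exceeds a constant times $N^{5/2}$. The uniform composite-fermion superfluid is therefore at most metastable. For this phase we derive the exact large $N$ exponent of the transition temperature at every density below dissociation, in closed form for equal masses. The earlier formula is recovered in the dilute limit, but at any fixed density it is too large by a factor exponential in $N$.

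## 1 Introduction

A strong boson-fermion attraction produces dimers, or composite fermions (CFs). Two CFs of opposite spin attract by exchanging their bosons, so they may form a superfluid [1,2]. Such a state has been proposed as an analogue of superfluid nuclear matter [2].

Attractive mixtures can also collapse, as observed with $^{87}$Rb and $^{40}$K [3]. Their stability near a Feshbach resonance has been studied by mean-field, variational and diagrammatic methods [4]. Rigorous stability results for three-dimensional zero-range forces concern fermions with one extra particle [5], two fermionic species of equal mass [6], or bosons with an added many-body repulsion [7].

Maeda [8] made the CF theory systematic by giving the atoms $N$ flavors and restricting the attraction to the flavor singlet. Expanding in $1/N$ and then in the density, he obtained

$$
T_c=\frac{e^{\gamma_E}}{\pi}\Big(\frac2e\Big)^{7/3}\epsilon_F\,e^{\pi/(2k_Fa_{FF})},\qquad a_{FF}=-\frac{m_F}{2Nm_R}\,a. \tag{1}
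$$

Here $a$ is the boson-fermion scattering length, $m_F$ and $m_R$ are the total and reduced masses, and the prefactor is that of Ref. [9]. Two questions remain. One is whether the expansion describes the ground state of many particles. The other is what replaces Eq. (1) at nonzero density, where small corrections to the exponent are multiplied by $N$.

In this paper we answer both. The critical particle number is of order $N^{5/2}$, as stated precisely in Eqs. (7) and (8). The exact exponent of $T_c$ is given by Eqs. (26)–(29). The first result is proved rigorously. The second is derived within the diagrammatic $1/N$-expansion.

Section 2 defines the zero-range model. Section 3 proves the stability and collapse bounds. Section 4 treats pairing at finite density, and Sect. 5 discusses the results. The appendices supply a screened Green's function and the exchange integral.

## 2 Formulation of the zero-range mixture

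We set $\hbar=k_B=2m_R=1$ and write $\alpha=m_f/m_F$, $\beta=m_b/m_F$. The Hamiltonian of Ref. [8] is

$$
H=\int d^3x\Big[\alpha\sum_l|\nabla\phi_l|^2+\beta\sum_{\sigma,l}|\nabla\psi_{\sigma l}|^2+\frac gN\sum_{\sigma,l,l'}\phi_l^\dagger\psi_{\sigma l}^\dagger\phi_{l'}\psi_{\sigma l'}\Big], \tag{2}
$$

with flavors $l,l'=1,\dots,N$. The coupling is renormalized to give $a>0$. A dimer has binding energy $\omega=1/a^2$ and kinetic energy $\alpha\beta k^2$.

Let $x_i$ and $y_j$ be the boson and fermion positions. For a pair $p=(i,j)$, put $r_p=x_i-y_j$ and $R_p=\beta x_i+\alpha y_j$. The interaction is $g\sum_p\Pi_p\delta(r_p)$, where $\Pi_p$ projects on the flavor state $N^{-1/2}\sum_l|l,l\rangle$. Two pairs with exactly one particle in common satisfy

$$
\|\Pi_p\Pi_{p'}\|=1/N. \tag{3}
$$

We use the standard zero-range quadratic form [5,10], on the dense class of properly symmetrized wave functions

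$$
\Psi=\Psi_0+\sum_p\frac{F_p}{4\pi |r_p|}. \tag{4}
$$

Here $\Psi_0$ and $F_p=\Pi_pF_p$ are smooth and compactly supported. Each $F_p$ vanishes near configurations in which $p$ and another pair are both in contact. The spherical average of $\Psi$ about $r_p=0$ is $\xi_p/(4\pi|r_p|)+A_p+o(1)$, which defines $\xi_p$ and $A_p$. The energy is

$$
\mathcal E[\Psi]=\lim_{\varepsilon\to0}\Big\{\int_{\text{all }|r_p|>\varepsilon}\Big(\alpha\sum_i|\nabla_{x_i}\Psi|^2+\beta\sum_j|\nabla_{y_j}\Psi|^2\Big)-\Big(\frac1\varepsilon+\frac1a\Big)\sum_p\int_{|r_p|=\varepsilon}|\Pi_p\Psi|^2\Big\}. \tag{5}
$$

By Green's formula this equals

$$
\mathcal E[\Psi]={\rm Re}\langle\Psi,H_0\Psi\rangle'-\sum_p{\rm Re}\Big\langle\xi_p,A_p+\frac{\xi_p}{4\pi a}\Big\rangle, \tag{6}
$$

where $H_0$ is the kinetic energy and the prime omits the delta functions at contact. The sum vanishes when the Bethe-Peierls condition holds.

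Let $E_N(M)$ be the infimum of $\mathcal E$ over normalized states of $M$ bosons and $M$ fermions. Throughout, $c$ and $C$ denote positive constants that depend only on the mass ratio. We prove two statements.

**Stability.** For each $0<\eta<1$ there is $c_\eta>0$ such that

$$
-(1+\eta)M\omega\le E_N(M)\le-M\omega\qquad\text{if } N\ge1/c_\eta\ \text{ and }\ M\le c_\eta N^{5/2}. \tag{7}
$$

**Collapse.** For every $N\ge1$,

$$
E_N(M)=-\infty\qquad\text{if } M\ge CN^{5/2}. \tag{8}
$$

## 3 From composite fermions to collapse

To prove the lower bound in Eq. (7), we subtract from $\Psi$, separately for each particle, the singularities in which that particle takes part. Only pairs with a common particle then interfere, and Eq. (3) makes their interference small. The argument borrows four classical devices: completion of the square, screening by Newton's theorem, replacement of a singular potential by a soft one, and length scales set by neighboring particles [11].

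### 3.1 Separation of the pair singularities

Take $\|\Psi\|=1$ and set

$$
\kappa=(1+\eta)/a,\qquad L=a/\eta,\qquad \tau=c'\eta,\qquad m=\lfloor c''\eta N\rfloor,
$$

with small constants $c',c''$ fixed below.

For one pair write $X=(r,R)$, $|X|^2=r^2+R^2/(\alpha\beta)$ and $h=-\nabla_r^2-\alpha\beta\nabla_R^2$. We identify a point $R'$ with $(0,R')$. If $|X-R'|<\ell$, then $|r|<\ell$ and both particles lie within $\ell$ of $R'$.

Let $G$ be the Green's function of $h+\kappa^2$. Appendix A constructs radial functions $K_\ell,s_\ell\ge0$, vanishing for $|X|\ge\ell$, with $(h+\kappa^2)K_\ell=\delta-s_\ell$ and

$$
\begin{gathered}
K_\ell\le G,\qquad |\nabla K_\ell|+\kappa K_\ell\le C|X|^{-5},\qquad |\partial_\ell K_\ell|\le C\ell^{-5},\\
s_\ell+\ell|\partial_\ell s_\ell|\le C\ell^{-6},\qquad K_\ell\ge c|X|^{-4}\ \text{ for } |X|\le c_0\min(\ell,a).
\end{gathered} \tag{9}
$$

We call the particles outside $p$ its spectators. Let $d(R)$ be the distance from $R$ to the $m$-th nearest spectator, or $\infty$ if there are fewer than $m$. Define

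$$
\ell(R)=\min\{\tau d(R),L\},\qquad b(R)=\min\{\ell(R),a\}.
$$

Both functions have Lipschitz constant at most $\tau$. With the spectators held fixed, put

$$
u_p=\int K_{\ell(R')}(X_p-R')\,\xi_p(R')\,dR',\qquad
\sigma_p=\int s_{\ell(R')}(X_p-R')\,\xi_p(R')\,dR'. \tag{10}
$$

Near contact, $u_p=\xi_p/(4\pi|r_p|)+B_p+o(1)$, which defines $B_p$.

For each particle $n$, with position $z_n$ and mass $m_n$, let

$$
u_n=\sum_{p\ni n}u_p,\qquad \Phi_n=\Psi-u_n,\qquad q_n(f)=\frac{\|\nabla_nf\|^2}{2m_n}+\frac{\kappa^2}2\|f\|^2.
$$

The function $\Phi_n$ has a square-integrable gradient in $z_n$.

We expand $q_n(\Phi_n)$ on the region where all $|r_p|>\varepsilon$. For $p=(i,j)$, Green's formula gives, up to $o(1)$,

$$
\begin{aligned}
(q_i+q_j)(\Psi,u_p)&=-\langle\Psi,\sigma_p\rangle+\langle\xi_p/4\pi\varepsilon+A_p,\xi_p\rangle,\\
(q_i+q_j)(u_p,u_p)&=-\langle u_p,\sigma_p\rangle+\langle\xi_p/4\pi\varepsilon+B_p,\xi_p\rangle.
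\end{aligned}
$$

The surfaces belonging to other pairs contribute $o(1)$. The surface term of $p$ in Eq. (5) is $\|\xi_p\|^2/4\pi\varepsilon+2{\rm Re}\langle A_p,\xi_p\rangle+\|\xi_p\|^2/4\pi a+o(1)$. All terms containing $1/\varepsilon$ or $A_p$ cancel, leaving the identity

$$
\mathcal E[\Psi]+\kappa^2M=\sum_nq_n(\Phi_n)+\sum_p\big[Q_p-2{\rm Re}\langle\Psi,\sigma_p\rangle\big]-\mathcal X, \tag{11}
$$

where

$$
Q_p={\rm Re}\langle u_p,\sigma_p\rangle-{\rm Re}\langle\xi_p,B_p\rangle-\frac{\|\xi_p\|^2}{4\pi a},\qquad
\mathcal X=\sum_n\sum_{\substack{p,p'\ni n\\ p\ne p'}}q_n(u_p,u_{p'}).
$$

No derivative with respect to a spectator has acted on $u_p$.

### 3.2 The two-body terms

We measure $\xi_p$ by

$$
\|\xi\|_*^2=\iint_{|R-R'|<c_1b(R')}\frac{|\xi(R)-\xi(R')|^2}{|R-R'|^4}+\int\frac{|\xi|^2}{b}, \tag{12}
$$

where $c_1=c_0\sqrt{\alpha\beta}$. Integration over spectators is understood.

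Let a bar denote integration over $R$, and let $Y=\bar G=e^{-\kappa|r|}/(4\pi|r|)$. Then $\bar K_\ell=Y-Y*\bar s_\ell$. Define

$$
\gamma_1(\ell)=\int Y\bar s_\ell,\qquad \gamma_2(\ell)=\int\bar s_\ell\,(Y*\bar s_\ell).
$$

The Yukawa self-energy $\gamma_2$ is positive. For $\ell\le a$ it is at least $c/\ell$, because $\bar s_\ell$ has total weight at least $c$ inside a ball of radius $\ell$.

Within the range of the kernels, $\ell(R')/\ell(R)=1+O(\tau)$. We use Eq. (9) and $2{\rm Re}\,\xi^*\xi'=|\xi|^2+|\xi'|^2-|\xi-\xi'|^2$, and let $r\to0$ in Eq. (10). This gives

$$
-{\rm Re}\langle\xi,B\rangle=\frac12\iint K_{\ell(R')}(R-R')\,|\xi(R)-\xi(R')|^2+\int|\xi|^2\Big[\frac\kappa{4\pi}+\gamma_1+\frac{O(\tau)}\ell\Big].
$$

Since $K_\ell,s_\ell\ge0$ and $\int\bar K_\ell\bar s_\ell=\gamma_1-\gamma_2$, the inequality $2|\xi||\xi'|\le|\xi|^2+|\xi'|^2$ gives

$$
|\langle u,\sigma\rangle|\le\int|\xi|^2\big[\gamma_1-\gamma_2+C\tau/\ell\big].
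$$

The coefficient of $|\xi|^2$ in $Q_p$ is thus at least $\eta/(4\pi a)+\gamma_2-C\tau/\ell$. Choosing $c'$ small, we obtain

$$
Q_p\ge c_2\eta\,\|\xi_p\|_*^2. \tag{13}
$$

### 3.3 The exchange terms

Call $p$ active in a configuration if $|X_p-R|<\ell(R)$ for some $R$. Otherwise $u_p$ vanishes there.

A particle belongs to at most $m$ active pairs. To see this, take the one with the largest $|r_p|$. The partners in the other active pairs are spectators of $p$, and they lie within $2\ell(R)<d(R)$ of the corresponding $R$. There are fewer than $m$ such spectators.

Write $|Du|^2=|\nabla_Xu|^2+\kappa^2|u|^2$. We use Eq. (3) and

$$
2|Du_p||Du_{p'}|\le|Du_p|^2\frac{r_p^2}{r_{p'}^2}+|Du_{p'}|^2\frac{r_{p'}^2}{r_p^2}
$$

to find

$$
|\mathcal X|\le\frac CN\sum_p\int r_p^2|Du_p|^2\sum_{p'}\frac1{r_{p'}^2}.
$$

The last sum runs over the at most $2m$ active pairs that share one particle with $p$.

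Equation (9), the Schwarz inequality and $\int|X-R'|^{-5}dR'=C/r^2$ imply

$$
r^2|Du_p|^2\le C\int_{|X-R'|<\ell(R')}\frac{|\xi_p(R')|^2}{|X-R'|^5}\,dR'.
$$

Fix $R'$, and let $z$ be the position of the spectator in $p'$. If $|z-R'|\ge d(R')$, then $|r_{p'}|\ge\ell(R')$. All such terms together contribute at most $Cm/\ell(R')$ after the $X$ integration. For the remaining terms we use

$$
\int\frac{d^6X}{|X-R'|^5\,|x-z|^2}=C\int\frac{d^3x}{|x-R'|^2|x-z|^2}=\frac{C\pi^3}{|R'-z|},
$$

or the same formula with $y$ in place of $x$. Hence

$$
|\mathcal X|\le\frac CN\sum_p\int|\xi_p|^2\Big[\frac m\ell+\sum_{|z-R|<d(R)}\frac1{|R-z|}\Big]. \tag{14}
$$

Kato's inequality states that $1/|R-z|\le(\pi/2)|\nabla_R|$ [12]. Apply it to $\xi$ times a smooth cutoff on the ball $\mathcal B_z$ with center $z$ and radius $c_1b(z)/4$. The result is

$$
\int_{\frac12\mathcal B_z}\frac{|\xi|^2}{|R-z|}\le C\iint_{\mathcal B_z\times\mathcal B_z}\frac{|\xi(R)-\xi(R')|^2}{|R-R'|^4}+C\int_{\mathcal B_z}\frac{|\xi|^2}{b}.
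$$

Each $R$ lies in fewer than $m$ of these balls, since $R\in\mathcal B_z$ implies $|R-z|<d(R)$. Outside $\frac12\mathcal B_z$ we have $1/|R-z|\le C/b(R)$. Therefore, with $c''$ small,

$$
|\mathcal X|\le C\frac mN\sum_p\|\xi_p\|_*^2\le\frac{c_2\eta}4\sum_p\|\xi_p\|_*^2. \tag{15}
$$

### 3.4 The Pauli principle for composite fermions

For a real kernel $f$, write $(f,\Psi)_p=\int f(X_p-R)\,\Pi_p\Psi\,d^6X_p$. This is a function of $R$ and the spectators. The Schwarz inequality gives

$$
2\sum_p|\langle\Psi,\sigma_p\rangle|\le\frac{c_2\eta}4\sum_p\|\xi_p\|_*^2+\frac C\eta\,\mathcal S,\qquad
\mathcal S=\sum_p\int b\,\big|(s_{\ell(R)},\Psi)_p\big|^2. \tag{16}
$$

Suppose $f$ is supported in $|X|\le t$, and fix $R$. Consider the fermionic operator

$$
P_\sigma=N^{-1/2}\sum_l\int f(X-R)\,\phi_l(x)\psi_{\sigma l}(y)\,d^6X.
$$

Normal ordering of $\{P_\sigma,P_\sigma^\dagger\}$ gives $\|f\|^2$, plus $1/N$ times a positive one-boson operator, minus $1/N$ times a positive one-fermion operator. Thus

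$$
P_\sigma^\dagger P_\sigma\le\{P_\sigma,P_\sigma^\dagger\}\le\|f\|^2(1+n_b/N),
$$

where $n_b$ counts the bosons within $t$ of $R$. Let $\Omega$ be any permutation-invariant set of configurations on which $n_b\le N$. Summing over the two spins, we have at this fixed $R$

$$
\sum_p\big\|(f,1_\Omega\Psi)_p\big\|^2\le4\|f\|^2\,{\rm Prob}(\Omega). \tag{17}
$$

This is the only step that uses the statistics of the particles.

We split $\mathcal S$ into two parts. Where $\ell=L$, the ball of radius $L$ about $R$ contains between $2$ and $m+1\le N$ particles. We may insert the indicator of this event in front of $\Psi$ and then drop the condition on the spectators. By Eq. (17), this part is at most

$$
CaL^{-6}\int dR\,{\rm Prob}(\text{the ball is occupied})\le CaM/L^3.
$$

Where $\ell=\tau d<L$, we use $b\le\ell$ and the one-dimensional Sobolev inequality

$$
\ell\,|(s_\ell,\Psi)_p|^2\le C\int_\ell^{2\ell}dt\,\Big(|(s_t,\Psi)_p|^2+|(t\partial_ts_t,\Psi)_p|^2\Big).
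$$

Both kernels have squared norm at most $Ct^{-6}$. Let $\Delta(R)$ be the distance from $R$ to the $(m+2)$-th nearest of all the particles. For $\ell\le t\le2\ell$, the ball of radius $t$ contains at most $m+1$ particles, and $\Delta(R)\le t/\tau$. Inserting this event and using Eq. (17), we find

$$
\mathcal S\le\frac{CaM}{L^3}+C\tau^{-5}\int dR\,\langle\Delta(R)^{-5}\rangle. \tag{18}
$$

For each $R$, more than $m$ particles satisfy $|z_n-R|\le\Delta(R)$. Each of them also satisfies $\Delta(z_n)\le2\Delta(R)$. It follows that

$$
\int\frac{dR}{\Delta(R)^5}\le\frac1m\sum_n\int\frac{dR}{\max\{|z_n-R|,\Delta(z_n)/2\}^5}\le\frac Cm\sum_n\frac1{\Delta(z_n)^2}.
$$

To bound the expectation of the last sum, we write $\Psi=\Phi_n+u_n$.

With the other particles fixed, the set $\{z_n:\Delta(z_n)\le t\}$ has volume at most $(2M/m)(4\pi t^3/3)$. The symmetric decreasing rearrangement of $\Delta^{-2}$ is therefore at most $(2M/m)^{2/3}|z|^{-2}$. The rearrangement inequalities [13] and Hardy's inequality give

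$$
\|\Phi_n/\Delta(z_n)\|^2\le C(M/m)^{2/3}q_n(\Phi_n). \tag{19}
$$

For $u_n$, Eq. (3) and the count of active pairs give $|u_n|^2\le(1+m/N)\sum_{p\ni n}|u_p|^2$. On the support of the integrand in Eq. (10), $\Delta(z_n)\ge d(R')-\ell(R')\ge\ell(R')$. Moreover $|u_p|^2\le(4\pi|r|)^{-1}\int K_{\ell(R')}|\xi_p|^2dR'$ and $\int K_\ell\,d^6X/|r|\le\ell$. Hence

$$
\|u_n/\Delta(z_n)\|^2\le C\sum_{p\ni n}\|\xi_p\|_*^2. \tag{20}
$$

Substituting Eqs. (13), (15), (16) and (18)–(20) into Eq. (11), we arrive at

$$
\mathcal E[\Psi]+\kappa^2M\ge\Big(1-\frac{CM^{2/3}}{\eta^6m^{5/3}}\Big)\sum_nq_n(\Phi_n)+\Big(\frac{c_2\eta}2-\frac C{\eta^6m}\Big)\sum_p\|\xi_p\|_*^2-C\eta^2M\omega. \tag{21}
$$

Both brackets are nonnegative if $N\ge C\eta^{-8}$ and $M\le c\,\eta^{23/2}N^{5/2}$. Then $\mathcal E\ge-(1+C\eta)M\omega$. Rescaling $\eta$ proves the lower bound in Eq. (7).

### 3.5 Collapse

Let $\mathcal E_0$ denote the energy at $1/a=0$. Under a contraction of lengths by a factor $\Lambda$, the energy becomes $\Lambda^2\mathcal E_0-\Lambda\sum_p\|\xi_p\|^2/4\pi a$. It therefore suffices to find a state with $\mathcal E_0<0$.

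We place one fermion in each of many cubes inside a condensate, using the one-excitation Bose polaron ansatz [14]. Choose a smooth real $v(y)$ and

$$
w(x,y)=\frac{f(R)\,\theta(|r|)}{4\pi|r|},
$$

with $f$ and $\theta$ smooth and real, and $\theta=1$ near zero. Both $v$ and $w$ are supported inside a unit cube. We require $\int fv>0$ and $\|v\|^2+\|w\|^2=1$, and define

$$
\mathcal C^\dagger=\int v\,\psi^\dagger_{\uparrow1}+N^{-1/2}\sum_l\int w(x,y)\,\phi_l^\dagger(x)\psi_{\uparrow l}^\dagger(y).
$$

Stack $J^3$ unit cubes into a cube of side $J$. Let $\varphi$ equal $\sqrt{N\rho}$ on this cube and fall smoothly to zero within a distance $J$. Let $U$ be the unitary operator that shifts $\phi_1$ by $\varphi$. The trial state is

$$
\Psi=U\prod_{\rm cubes}\mathcal C^\dagger\,|0\rangle.
$$

This state factorizes over the cubes and their exterior. The kinetic term linear in $\nabla^2\varphi$ has zero expectation, because it is supported in the exterior. The condensate changes Eq. (6) within each cube in two ways:

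- It adds $\sqrt\rho\,v$ to the component of $A_p$ that overlaps with $\xi_p$. This contributes $-\sqrt\rho\int fv$.
- The delta function in $H_0w$ multiplies the shifted field $\phi_1^\dagger-\sqrt{N\rho}$. The prime removes only the $\phi_1^\dagger$ part. The remainder $-\sqrt\rho\int f\psi_{\uparrow1}^\dagger$ contributes another $-\sqrt\rho\int fv$.

Thus

$$
\mathcal E_0[\Psi]=\alpha\|\nabla\varphi\|^2+J^3\Big(\beta\|\nabla v\|^2+\mathcal E_0[w]-2\sqrt\rho\int fv\Big). \tag{22}
$$

Fix $\rho\ge1$, independent of $N$, so that the bracket is at most $-1$. Since $\|\nabla\varphi\|^2\le CN\rho J$, the choice $J=\lceil C\sqrt N\rceil$ gives $\mathcal E_0\le-J^3/2$. The state contains $J^3=O(N^{3/2})$ fermions. Its mean condensate number $\bar M=\|\varphi\|^2$ lies between $N\rho J^3$ and $27N\rho J^3$, so it is of order $N^{5/2}$.

Next we fix the boson number. The energy is a sum over number sectors. The sector with $j$ bosons consists of $2^{J^3}$ terms, each with at most $J^3$ boson creation operators acting on a condensate component of at least $j-J^3$ particles. For $j>3\bar M$ that component has Poisson weight at most $e^{-cj}$. The sector therefore contributes at most $(Cj)^{CJ^3}e^{-cj}$ in absolute value.

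Since $J^3\ln j/j=O(\ln N/N)$, the sum of these contributions vanishes as $N\to\infty$. Some sector with $j\le3\bar M$ then has negative energy. For each of the finitely many smaller $N$, convergence of the sum still gives a negative sector, and we enlarge $C$ in Eq. (8) to cover it.

Finally, we bring the state into the class (4) by multiplying it by a smooth symmetric cutoff $\chi$ that vanishes near double contacts. This inserts $\chi^2$ into the absolutely convergent integrals of Eq. (6) and adds a term bounded by $C\int|\nabla\chi|^2|\Psi|^2$. A double contact has codimension six, and $\Psi$ is at worst proportional to $1/|r_p||r_{p'}|$ there. With $t^2=r_p^2+r_{p'}^2$, the added term is bounded by a multiple of $\int t\,\chi'(t)^2dt$. A logarithmic cutoff makes it arbitrarily small.

The particles still needed to reach $M$ of each kind can be placed far away at negligible cost. Their flavors and spins are free, so the equal populations assumed in Ref. [8] can also be arranged. This proves Eq. (8).

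The same cutoff, applied to $M$ widely separated dimers, proves the upper bound in Eq. (7).

## 4 $1/N$-expansion at finite density

We now consider the uniform phase without a boson condensate. We start from the CF action of Ref. [8], but make no derivative expansion.

### 4.1 The leading-order terms

For $\mu_b,\mu_f<0$ and exponentially small $T$, thermal atoms are negligible. With $\mu=\mu_b+\mu_f$, the inverse CF propagator is [8]

$$
\mathcal G^{-1}(\mathbf k,E)=\frac1{4\pi}\Big[\frac1a-\sqrt{\alpha\beta k^2-\mu-E}\Big]. \tag{23}
$$

It has a pole at $E=\alpha\beta k^2-\mu-\omega$, with residue $Z=8\pi/a$ for every $k$. The branch cut lies at $E\ge|\mu|$, so only the pole is occupied. Hence

$$
n_{\rm tot}=\frac{k_F^3}{3\pi^2},\qquad \mu=-\omega+\epsilon_F,\qquad \epsilon_F=\alpha\beta k_F^2.
$$

The condition $\mu<0$ becomes

$$
0<\nu\equiv k_Fa<(\alpha\beta)^{-1/2}. \tag{24}
$$

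We work at any fixed $\nu$ in this range, whose upper end is the dissociation threshold.

### 4.2 The next-to-leading-order term

The four-point vertex is $-1/N$ times a loop of two boson and two fermion propagators [8]. Consider the process $(\mathbf k,-\mathbf k)\to(\mathbf k',-\mathbf k')$ on the Fermi surface at zero frequency, with scattering angle $\vartheta$.

The fermions carry momenta $\mathbf q$ and $\mathbf q-\mathbf k-\mathbf k'$. The bosons carry $\mathbf k-\mathbf q$ and $\mathbf k'-\mathbf q$. Call their energies, measured from the chemical potentials, $f_1,f_2$ and $b_1,b_2$. All four are positive, and the frequency integral gives

$$
\Gamma_4=-\frac1N\int\frac{d^3q}{(2\pi)^3}\,\frac{f_1+f_2+b_1+b_2}{(f_1+b_1)(f_2+b_2)(f_1+b_2)(f_2+b_1)}. \tag{25}
$$

Since $\epsilon_F-\mu=1/a^2$, each factor in the denominator has the form $(\mathbf q-\mathbf q_0)^2+1/a^2$. In the order written, the centers $\mathbf q_0$ are

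$$
\alpha\mathbf k,\qquad\beta\mathbf k+\mathbf k',\qquad\alpha\mathbf k',\qquad\mathbf k+\beta\mathbf k'.
$$

They form a rectangle with sides $\alpha(\mathbf k-\mathbf k')$ and $\beta(\mathbf k+\mathbf k')$. The numerator is the sum of the factors at two opposite corners. Equation (25) therefore splits into two equal integrals over right triangles. Appendix B evaluates them, with the result

$$
\Gamma_4=-\frac{a^3}{16\pi N}\,\mathcal F(\vartheta),\qquad
\mathcal F=\frac4{\zeta_1\zeta_2W}\arctan\frac{\zeta_1\zeta_2}{4W}, \tag{26}
$$

where

$$
\zeta_1=2\alpha\nu\sin\frac\vartheta2,\qquad\zeta_2=2\beta\nu\cos\frac\vartheta2,\qquad W=\sqrt{1+\frac{\zeta_1^2+\zeta_2^2}4}.
$$

For $\nu>0$ we have $0<\mathcal F<1$. Reference [8] uses the zero-density value $\mathcal F=1$.

### 4.3 BCS superfluidity of composite fermions

The quasiparticle interaction is $Z^2\Gamma_4=-4\pi a\mathcal F/N$. The density of states per spin is $k_F/(4\pi^2\alpha\beta)$. Because $\mathcal F>0$ and the Legendre polynomials are bounded by one, the $s$ wave is the most attractive channel at every density and mass ratio. Its dimensionless coupling is $\lambda/N$, where

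$$
\lambda(\nu)=\frac{\nu\,\bar{\mathcal F}}{\pi\alpha\beta},\qquad\bar{\mathcal F}=\frac12\int_0^\pi\mathcal F(\vartheta)\sin\vartheta\,d\vartheta. \tag{27}
$$

The Cooper ladder diverges when $(\lambda/N)\ln(\epsilon_F/T)=1$ to logarithmic accuracy. Thus

$$
\ln\frac{\epsilon_F}{T_c}=\frac N{\lambda(\nu)}+O(N^0). \tag{28}
$$

For equal masses, $W=\sqrt{1+\nu^2/4}$ does not depend on the angle. With $t=(W-1)/(W+1)$, the arctangent in Eq. (26) is

$$
\arctan\frac{2t\sin\vartheta}{1-t^2}=2\sum_{j\ \rm odd}\frac{t^j}j\sin j\vartheta.
$$

Integrating term by term gives

$$
\lambda(\nu)=\frac{64}{\pi\nu W}\,\chi_2\Big(\frac{W-1}{W+1}\Big),\qquad0<\nu<2, \tag{29}
$$

where $\chi_2(t)=\sum_{j\ \rm odd}t^j/j^2$ is Legendre's chi function. As $\nu\to2$, the exponent $N/\lambda$ tends to $0.807N$. Extrapolating Eq. (1) to this density would give $\pi N/8\simeq0.393N$.

For general masses and small $\nu$, $\bar{\mathcal F}=1-\frac12(\alpha^2+\beta^2)\nu^2+O(\nu^4)$. Therefore

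$$
\frac N\lambda=\frac{\pi\alpha\beta N}\nu+\frac\pi2\alpha\beta(\alpha^2+\beta^2)N\nu+O(N\nu^3). \tag{30}
$$

The first term is the exponent of Eq. (1). The second corresponds to a CF effective range $2\alpha\beta(\alpha^2+\beta^2)Na$, which grows with $N$. It matters even in a dilute gas once $Nk_Fa\gtrsim1$. Since $\bar{\mathcal F}<1$, Eq. (1) is too large by a factor exponential in $N$ at every fixed density.

### 4.4 Higher order terms

Each CF loop costs a factor $1/N$ [8]. The self-energy therefore starts at order $1/N$, and corrections to the irreducible pairing vertex start at order $1/N^2$. In the range (24) the atoms are gapped, so the atomic loops are regular at low energy. As in any weakly coupled three-dimensional Fermi liquid with a spherical Fermi surface, the leading logarithms come only from the Cooper ladder [15]. The pairing coupling is thus $\lambda/N+O(1/N^2)$, which justifies the remainder in Eq. (28).

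At fixed $N$ and $\nu\to0$, the dilute-gas formula [9] applies with the *full* vacuum scattering length $a_{FF}^{\rm full}$. Matching the two limits order by order in $1/N$ gives

$$
T_c\simeq\frac{e^{\gamma_E}}\pi\Big(\frac2e\Big)^{7/3}\epsilon_F\exp\Big[\frac\pi{2k_Fa_{FF}^{\rm full}}-\frac{\pi\alpha\beta N}\nu\Big(\frac1{\bar{\mathcal F}}-1\Big)\Big]. \tag{31}
$$

The term of order $N$ in this exponent is exact for all $\nu$ in the range (24). The errors in the subsequent orders vanish as $\nu\to0$. We have not computed $a_{FF}^{\rm full}$ beyond Eq. (1), nor the $O(N^0)$ term at general density.

## 5 Summary and discussion

We have determined the order of the particle number up to which composite fermions give the ground-state energy of the large $N$ mixture. For $M\ll N^{5/2}$ no cluster lowers the energy per pair by a finite fraction of $\omega$. For $M\ge CN^{5/2}$ there is no ground state. We have also replaced the dilute exponent of Ref. [8] by the exact large $N$ exponent up to dissociation.

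The power $5/2$ has a simple origin. A condensate of $M$ bosons in a region of size $D$ costs kinetic energy $M/D^2$. It binds about $M/N$ fermions, each with energy of order $(M/N)^{2/3}/D^2$. The two energies balance at $M\sim N^{5/2}$. Section 3 shows that no other mechanism acts at a parametrically smaller particle number.

The two results should be read together. The BCS coherence volume contains exponentially many particles in $N$. At large $N$, any sample big enough to be a bulk superfluid therefore lies beyond the collapse threshold, and Eq. (28) describes at most a metastable phase. We expect this phase to be long-lived, because collapse requires a large cluster, but we have not bounded its lifetime.

The constant multiplying $N^{5/2}$ remains undetermined. The stability bound also requires large $N$ and does not cover the atomic case $N=1$, where the three-body Efimov effect occurs.

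## Appendix A: The screened Green's function

Write $\varrho=|X|$. The function $G(\varrho)$ is positive and decreasing. It satisfies $G\le C\varrho^{-4}$ and $|G'|+\kappa G\le C\varrho^{-5}$, and $G\ge c\varrho^{-4}$ for $\kappa\varrho\le1$.

Let $I(\varrho)$ be the regular radial solution of $(h+\kappa^2)I=0$ with $I(0)=1$. It satisfies $0\le I'\le\kappa I$ and $I\ge c(1+\kappa\varrho)$.

Fix a smooth, nonzero radial function $s\ge0$ supported in $\frac12<\varrho<1$. Define

$$
s_\ell(X)=\frac{s(X/\ell)}{\int s(X'/\ell)\,I(|X'|)\,d^6X'},\qquad K_\ell=G-G*s_\ell.
$$

By Newton's theorem, a unit charge on a shell of radius $t$ produces the potential $G(\max\{\varrho,t\})\,I(\min\{\varrho,t\})$. Hence $K_\ell$ is a weighted average, over $\ell/2<t<\ell$, of

$$
\Big[G(\varrho)-G(t)\frac{I(\varrho)}{I(t)}\Big]_+.
$$

This gives the support of $K_\ell$, the bounds $0\le K_\ell\le G$, and the gradient bound in Eq. (9). It also gives $K_\ell\ge G(\varrho)-G(\ell/2)$, and hence the lower bound there.

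The bounds on $s_\ell$ and $\partial_\ell s_\ell$ follow from those on $I$. Finally, $|\partial_\ell K_\ell|=|G*\partial_\ell s_\ell|\le C\ell^{-5}$.

## Appendix B: The exchange integral

Three-dimensional triangle integrals are known to be elementary [16]. We derive the case needed here. For perpendicular vectors $\boldsymbol\zeta_1$ and $\boldsymbol\zeta_2$, Feynman parameters give

$$
\int\frac{d^3q}{(2\pi)^3}\frac1{(q^2+1)[(\mathbf q-\boldsymbol\zeta_1)^2+1][(\mathbf q-\boldsymbol\zeta_2)^2+1]}
=\frac1{16\pi}\int_{\substack{y_1,y_2\ge0\\ y_1+y_2\le1}}\frac{dy_1dy_2}{\mathcal D^{3/2}},
$$

with $\mathcal D=1+y_1(1-y_1)\zeta_1^2+y_2(1-y_2)\zeta_2^2$. By the symmetry $y_i\to1-y_i$, the right side equals $\mathcal F/32\pi$, where

$$
\mathcal F=\int_0^1\!\!\int_0^1\mathcal D^{-3/2}\,dy_1dy_2.
$$

This form shows that $0<\mathcal F<1$, and that $\mathcal F\simeq1-(\zeta_1^2+\zeta_2^2)/4$ at small momenta.

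Put $t_i=\zeta_i(y_i-\frac12)$, so that $\mathcal D=W^2-t_1^2-t_2^2$. Then

$$
\mathcal D^{-3/2}=\partial_{t_1}\partial_{t_2}\Big[\frac1W\arctan\frac{t_1t_2}{W\sqrt{\mathcal D}}\Big].
$$

At the four corners $t_i=\pm\zeta_i/2$ we have $\mathcal D=1$, which yields Eq. (26).
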